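\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\N{{\bf N}}
\def\cc{{\mathfrak c}}

\title[Inhomogeneity of pure state spaces]{Inhomogeneity of the pure state
spaces of von Neumann algebras and corona algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $A$ is an infinite-dimensional von Neumann algebra, or the Calkin algebra,
or any infinite-dimensional corona of a $\sigma$-unital C*-algebra, we show in
ZFC that the pure state space of $A$ is not homogeneous: its homeomorphism
group has at least $2^{\cc}$ orbits. This extends theorems of Frol\'{\i}k and
Kunen to noncommutative algebras, and it implies that no von Neumann algebra,
of any size, is a counterexample to Naimark's problem.
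\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a unital C*-algebra, and let $S(A)$ and $P(A)$ be its spaces of
states and of pure states, with the weak* topology. A topological space is
called homogeneous if its homeomorphism group acts transitively. Automorphisms
of $A$ induce homeomorphisms of $P(A)$, and these already act transitively when
$A$ is simple and separable. This is due to Powers for UHF algebras,
\cite{Pow67}, and to Kishimoto, Ozawa and Sakai in general, \cite{KOS03}.
For nonseparable simple algebras both behaviours occur. Transitivity holds for
the reduced C*-algebras of uncountable free groups, \cite{AWW10}, and it fails
for some nuclear algebras, \cite{Far10}. Even the inner automorphisms may act
transitively on $P(A)$ when $A$ is infinite-dimensional. Such an algebra is a
counterexample to Naimark's problem. Examples were constructed from Jensen's
diamond principle in \cite{AW04}, and in ZFC by Tanaka, \cite{Tan26}.

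We consider the homogeneity problem for the most familiar nonseparable
algebras: von Neumann algebras, coronas and ultraproducts. Write
$\cc=2^{\aleph_0}$. A factor of type II$_1$ or III with separable predual has
$2^{\cc}$ pure states and only $\cc$ automorphisms, so the automorphisms do not
act transitively, \cite[Remark~2.3]{KOS03}. This count does not apply to
homeomorphisms, or to general factors. Nor does it apply to the Calkin algebra,
which has $2^{\cc}$ automorphisms under the continuum hypothesis, see
\cite{PW07}, \cite{Far11}.

In the commutative case the problem is classical. Rudin showed under the
continuum hypothesis that $\beta\N\setminus\N$ is not homogeneous,
\cite{Rud56}, and Frol\'{\i}k removed the hypothesis, \cite{Fro67}. Kunen proved
that no infinite compact F-space is homogeneous, \cite{Kun90}. Frol\'{\i}k's
counting argument adapts easily to automorphisms of the algebras above when
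their cardinality is $\cc$. It breaks down for larger algebras, and it does not
carry over to homeomorphisms of $P(A)$, which need not preserve orthogonality.
Note also that $P(A)$ contains projective spaces as soon as $A$ is
noncommutative, so it is not an F-space. As far as we know, topological
homogeneity has not been decided in ZFC even for the Calkin algebra or the
hyperfinite II$_1$ factor.

All these algebras share one property, and it is the only one we use. For
self-adjoint $v,w\in A$ put
$$
[v,w]=\{z\in A\mid z=z^\ast,\ v\leq z\leq w\}\;.
$$
We call $A$ {\em countably order compact\/} if every countable family of such
intervals with the finite intersection property has a common point. The
following unital algebras are countably order compact.

(a) Von Neumann algebras, since their order intervals are $\sigma$-weakly
compact.

(b) Coronas $M(B)/B$ of $\sigma$-unital C*-algebras, ultraproducts of unital
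C*-algebras along a free ultrafilter on $\N$, and relative commutants of
separable subalgebras in either of these. Farah and Hart showed that these
algebras are countably degree-1 saturated, \cite{FH13}. In particular, a
countable system of conditions $\|F_n(z)\|\leq r_n$, where each $F_n$ is a
$\ast$-polynomial of degree one with coefficients in $A$, has a solution in the
unit ball if each finite subsystem has one. Given intervals $[v_n,w_n]$, we
rescale so that $[v_1,w_1]$ lies in the unit ball, put
$R_n=1+\|v_n\|+\|w_n\|$, and use the conditions
$$
\|z-z^\ast\|\leq 0\;,\qquad \|R_n-(z-v_n)\|\leq R_n\;,\qquad
\|R_n-(w_n-z)\|\leq R_n\;.
$$

(c) The algebras $C(X)$ with $X$ a compact F-space. Here the property is the
countable interpolation property, which characterizes F-spaces, \cite{See68}.

Our main result, Theorem~\ref{main}, says that if $D$ is an
infinite-dimensional quotient of a countably order compact algebra, then the
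homeomorphism group of $P(D)$ has at least $2^{\cc}$ orbits. There is no
restriction on the size of $D$. For the Calkin algebra, and for any other such
algebra of cardinality $\cc$, the number of orbits is exactly $2^{\cc}$, since
there are no more states than that. Pure states with equivalent
representations are conjugate under an inner automorphism,
\cite[3.13.4]{Ped79}, so the theorem has the following consequence.

\begin{corollary}
Let $D$ be an infinite-dimensional quotient of an algebra in {\rm (a)} or
{\rm (b)}. Then $D$ has a family of $2^{\cc}$ irreducible representations
$\pi_i$ such that $\pi_i\circ\alpha$ is inequivalent to $\pi_j$ whenever
$i\neq j$ and $\alpha$ is an automorphism of $D$. In particular, none of these
algebras is a counterexample to Naimark's problem.
\end{corollary}

We need one result from set theory. Let $\N=\{1,2,\ldots\}$. A free ultrafilter
$p$ on $\N$ is called an {\em OK-point\/} (more precisely, an
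$\omega_1$-OK point) if for every sequence $U_1,U_2,\ldots$ in $p$ there are
sets $V_\alpha\in p$, $\alpha<\omega_1$, such that
$$
(V_{\alpha_1}\cap\cdots\cap V_{\alpha_m})\setminus U_m\quad\mbox{is finite}
$$
whenever $m\geq1$ and $\alpha_1<\cdots<\alpha_m$. It is a theorem of ZFC that
there are $2^{\cc}$ OK-points. The construction is Kunen's, \cite{Kun80}; for
their number see also \cite{Sim85}.

For free ultrafilters $p,q$ we write $p\preceq q$ if there are positive,
countably additive measures $m_n$ on $\N$, of mass at most one, such that
$$
p=\{T\subset\N\mid \lim_{n\to q}m_n(T)>0\}\;.
$$
There are only $\cc$ sequences $(m_n)$, so for each $q$ there are at most $\cc$
ultrafilters $p\preceq q$.

The plan of the proof follows \cite{Kun90}: we compare the limits of one
discrete sequence along two ultrafilters. Two noncommutative results are
needed. Lemma~\ref{pure} shows that these limits are pure. For an orthonormal
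sequence of vector states on $B(H)$ this is a theorem of Anderson,
\cite{And79}. Lemma~\ref{rigid} replaces Kunen's lemma on ultrafilter limits in
F-spaces, with norm convergence in place of eventual equality. In both lemmas,
separation by disjoint open sets is replaced by an approximate separation
obtained from resolvents.

In Section~3 we extend the result to product spaces, as Kunen did for F-spaces,
and to tensor products with separable algebras. We do not know whether
Theorem~\ref{main} holds for all SAW*-algebras in the sense of \cite{Ped86}.

\section{Intransitivity of the homeomorphism group on the pure states}

Throughout this section $A$ is a unital, countably order compact C*-algebra and
$D$ is an infinite-dimensional quotient of $A$, possibly $A$ itself. We regard
$S(D)$ as a closed face of $S(A)$, so that $P(D)=P(A)\cap S(D)$.

Choose a self-adjoint $h\in A$ whose image in $D$ has infinite spectrum, and
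points $t_1,t_2,\ldots$ of this spectrum which have mutually disjoint open
neighbourhoods. Let $\omega_k$ be a pure state of $D$ extending evaluation at
$t_k$. Applying bump functions to $h$ we obtain positive contractions
$a_k,b_k\in A$ such that
$$
a_ja_k=0\quad(j\neq k)\;,\qquad a_kb_k=b_k\;,\qquad
\omega_k(a_k)=\omega_k(b_k)=1\;.
$$
We keep these data fixed, and put
$$
\omega_p=\lim_{k\to p}\omega_k\in S(D)\;,\qquad p\in\beta\N\;.
$$
We often use that a positive contraction on which a state has the value $1$
fixes the cyclic vector of that state. We also use Kadison's theorem that the
kernel of a pure state $\omega$ is $L_\omega+L_\omega^\ast$, where
$L_\omega=\{y\in A\mid\omega(y^\ast y)=0\}$, \cite[3.13.6]{Ped79}.

The first lemma is a form of the excision theorem of \cite{AAP86}.

\begin{lemma}\label{excise}
Let $k\in\N$, let $x\in A$ be positive, and let $r>\omega_k(x)$. Then there is
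a positive contraction $c\in b_kAb_k$ with $\omega_k(c)=1$ and $cxc\leq r$.
\end{lemma}

\begin{proof}
Write $x-\omega_k(x)=y+y^\ast$ with $y\in L_{\omega_k}$. Put
$$
t=(1-b_k)+y^\ast y\;,\qquad f=(1-nt)_+\;,\qquad c=b_kfb_k\;.
$$
As $\omega_k(t)=0$, we have $\omega_k(c)=1$. From $ftf\leq1/n$ we get
$\|yf\|\leq n^{-1/2}$ and $\|(1-b_k)f\|\leq n^{-1/2}$, and so
$\|yc\|\leq(1+\|y\|)n^{-1/2}$. Since $cxc\leq\omega_k(x)+2\|yc\|$, it suffices
to take $n$ large.
\end{proof}

To apply countable order compactness we have to express norm estimates as order
relations. For $z\geq0$ and positive invertible $w$ we have
\begin{equation}\label{flip}
z\leq w\iff\|w^{-1/2}z^{1/2}\|\leq1\iff z^{1/2}w^{-1}z^{1/2}\leq1\;.
\end{equation}

\begin{lemma}\label{resolvent}
Let $x\in A$ be positive, let $\delta>0$, and put $w=(1+\delta^{-1}x)^{-1}$.

{\rm (i)}\quad If $0\leq z\leq w$, then $z^{1/2}xz^{1/2}\leq\delta$.

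{\rm (ii)}\quad If $c$ is a positive contraction with $cxc\leq\delta^2$, then
$c^2\leq(1+\delta)w$.
\end{lemma}

\begin{proof}
In case (i), $\delta^{-1}z^{1/2}xz^{1/2}\leq z^{1/2}w^{-1}z^{1/2}\leq1$ by
(\ref{flip}). In case (ii), $cw^{-1}c=c^2+\delta^{-1}cxc\leq1+\delta$, and
(\ref{flip}) applies again.
\end{proof}

We can now show that the limits $\omega_p$ are pure. The proof begins with the
elementary partition of a triangular matrix into parts with small columns,
familiar from work on the Kadison--Singer problem. No estimate for the norms of
these parts is required.

\begin{lemma}\label{pure}
The state $\omega_p$ is pure for every $p\in\beta\N$.
\end{lemma}

\begin{proof}
Let $\psi$ be a state with $\psi\leq2\omega_p$, and let $x\in A$ satisfy
$1\leq x\leq2$. We shall show that $\psi(x)\leq\omega_p(x)$. Applied also to
$3-x$, this gives $\psi=\omega_p$, and the lemma follows.

Fix $0<\delta<1$. By Lemma~\ref{excise} there are positive contractions
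$c_k\in b_kAb_k$ with
$$
\omega_k(c_k)=1\;,\qquad c_kxc_k\leq\omega_k(x)+\delta\;.
$$
They are mutually orthogonal, so $\sum_j\omega_k(xc_j^2x)\leq4$ for each $k$.
Take an integer $m>4/\delta^2$, and colour $1,2,\ldots$ successively with $m$
colours. We give $k$ a colour for which the sum of $\omega_k(xc_j^2x)$, over
the $j<k$ of that colour, is at most $4/m$. There is a set $T\in p$ of a single
colour such that $\omega_k(x)\leq\omega_p(x)+\delta$ for all $k\in T$. For
$k\in T$ put
$$
y_k=\sum_{j\in T,\ j<k}c_jxc_k\;.
$$
Then
$$
\omega_k(y_k^\ast y_k)=\sum_{j\in T,\ j<k}\omega_k(xc_j^2x)<\delta^2\;.
$$
By Lemma~\ref{excise} there are positive contractions $f_k\in b_kAb_k$ with
$\omega_k(f_k)=1$ and $f_ky_k^\ast y_kf_k\leq\delta^2$. Put
$$
v_k=(1+\delta)^{-1}c_kf_k^2c_k\;,\qquad
r=\omega_p(x)+2\delta+2\delta^{1/2}\;.
$$

We claim that the intervals
\begin{equation}\label{intervals}
[v_k,1]\;,\quad [v_k,rx^{-1}]\;,\qquad k\in T\;,
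\end{equation}
have the finite intersection property. Let $F=T\cap\{1,\ldots,N\}$ and put
$$
c=\sum_{k\in F}c_k\;,\qquad y=\sum_{k\in F}y_k\;,\qquad
w=(1+\delta^{-1}y^\ast y)^{-1}\;.
$$
For $k\in F$ we have $yf_k=y_kf_k$ and $cf_k=c_kf_k$. Hence
$f_k^2\leq(1+\delta)w$ by Lemma~\ref{resolvent}(ii), and
$$
v_k\leq cwc\leq1\;.
$$
Furthermore,
$$
cxc=\sum_{k\in F}c_kxc_k+y+y^\ast\;.
$$
The terms of the sum are mutually orthogonal, so the sum has norm at most
$\omega_p(x)+2\delta$. By Lemma~\ref{resolvent}(i),
$\|yw^{1/2}\|\leq\delta^{1/2}$. It follows that
$$
\|x^{1/2}cw^{1/2}\|^2=\|w^{1/2}cxcw^{1/2}\|\leq r\;,
$$
and therefore $cwc\leq rx^{-1}$. This proves the claim.

Let $z$ be a common point of the intervals (\ref{intervals}). Then
$0\leq z\leq1$, and $z^{1/2}xz^{1/2}\leq r$ by (\ref{flip}). For $k\in T$ we
have $\omega_k(z)\geq\omega_k(v_k)\geq1-\delta$, so $\omega_p(z)\geq1-\delta$.
Thus
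$$
\psi((1-z^{1/2})^2)\leq\psi(1-z)\leq2\delta\;,
$$
and the Cauchy--Schwarz inequality gives
$$
\psi(x)\leq\psi(z^{1/2}xz^{1/2})+4(2\delta)^{1/2}\leq r+4(2\delta)^{1/2}\;.
$$
Now let $\delta\to0$.
\end{proof}

The same device separates the states $\omega_k$ from countably many elements on
which they are small.

\begin{lemma}\label{separate}
Let $S\subset\N$ be nonempty and let $0<\delta<1$. Suppose that
$y_1,y_2,\ldots\in A$ satisfy
$$
y_nb_k=0\quad(k\leq n)\;,\qquad
\sum_{n}\omega_k(y_n^\ast y_n)<\delta^2\quad(k\in S)\;.
$$
Then there is a positive contraction $z\in A$ such that
$\omega_k(z)\geq1-\delta$ for all $k\in S$ and $\|y_nz\|\leq\delta^{1/2}$ for
all $n$.
\end{lemma}

\begin{proof}
Put $x_N=\sum_{n\leq N}y_n^\ast y_n$ and $w_N=(1+\delta^{-1}x_N)^{-1}$. The
sequence $(w_N)$ is decreasing. For $k\in S$, Lemma~\ref{excise} gives a
positive contraction $c_k\in b_kAb_k$ with $\omega_k(c_k)=1$ and
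$c_kx_kc_k\leq\delta^2$. Since $y_nc_k=0$ for $n\geq k$, we have
$c_kx_Nc_k\leq\delta^2$ for all $N$. By Lemma~\ref{resolvent}(ii), any finitely
many of the intervals
$$
[(1+\delta)^{-1}c_k^2,\,w_N]\;,\qquad k\in S\;,\ N\in\N\;,
$$
contain $w_M$ for large $M$. Let $z$ be a common point of all of them. Then
$0\leq z\leq1$ and $\omega_k(z)\geq1-\delta$ for $k\in S$. Finally
$\|y_nz\|\leq\|y_nz^{1/2}\|\leq\delta^{1/2}$ by Lemma~\ref{resolvent}(i).
\end{proof}

Next we attach projections in $A^{\ast\ast}$ to subsets of $\N$. If $\Omega$ is
a set of states, let $H(\Omega)$ be the set of positive contractions $h\in A$
with $\omega(h)=1$ for all $\omega\in\Omega$. Let $(u_\lambda)$ be an
increasing approximate unit of the hereditary subalgebra
$\bigcap_{\omega\in\Omega}(L_\omega\cap L_\omega^\ast)$. The net
$(1-u_\lambda)$ lies in $H(\Omega)$ and decreases to a projection
$e(\Omega)\in A^{\ast\ast}$. If $h\in H(\Omega)$, then $1-h$ belongs to that
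subalgebra, so
\begin{equation}\label{closed}
he(\Omega)=e(\Omega)\;,\qquad h\geq e(\Omega)\;.
\end{equation}
When $\Omega=\{\omega_k\mid k\in T\}$ we write $H_T$ and $e_T$.

\begin{lemma}\label{sets}
For every $T\subset\N$ there is a positive contraction $g_T\in A$ with
$$
\sum_{k\in T,\ k\leq N}a_k\ \leq\ g_T\ \leq\ 1-\sum_{k\notin T,\ k\leq N}a_k
$$
for all $N$. In particular $\omega_k(g_T)$ is $1$ for $k\in T$ and $0$ for
$k\notin T$. Moreover, $e_{T\cup T'}=e_T+e_{T'}$ whenever $T$ and $T'$ are
disjoint.
\end{lemma}

\begin{proof}
The displayed inequalities define a decreasing sequence of nonempty intervals,
and we let $g_T$ be a common point.

Let $T,T'$ be disjoint and put $g=g_T$. Then $g\in H_T$ and $1-g\in H_{T'}$, so
$e_Te_{T'}=0$ by (\ref{closed}). As $H_{T\cup T'}\subset H_T\cap H_{T'}$, we
obtain $e_T+e_{T'}\leq e_{T\cup T'}$. If $h\in H_T$ and $h'\in H_{T'}$, then
$$
g^{1/2}hg^{1/2}+(1-g)^{1/2}h'(1-g)^{1/2}
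$$
belongs to $H_{T\cup T'}$, and hence dominates $e_{T\cup T'}$. Letting $h$ and
$h'$ decrease to $e_T$ and $e_{T'}$, we get the reverse inequality.
\end{proof}

Thus every state of $A$ defines a finitely additive measure on the subsets of
$\N$. The following lemma controls such measures near an OK-point. It is a
version of Kunen's result that an OK-point is not a limit point of a ccc subset
of $\beta\N\setminus\N$, \cite{Kun80}, and we include a proof.

\begin{lemma}\label{measure}
Let $p$ be an OK-point, and let $\mu_1,\mu_2,\ldots$ be positive, finitely
additive measures on the subsets of $\N$, each of mass at most one. Then there
is an $S\in p$ such that
$$
\mu_n(T)=\sum_{k\in T}\mu_n(\{k\})
$$
for all $n$ and all $T\subset S$ with $T\notin p$.
\end{lemma}

\begin{proof}
The formula $\nu_n(T)=\mu_n(T)-\sum_{k\in T}\mu_n(\{k\})$ defines a positive,
finitely additive measure which vanishes on finite sets. Let
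$\lambda_n=\inf_{T\in p}\nu_n(T)$, let $\chi_p$ be the $\{0,1\}$-valued measure
defined by $p$, and put
$$
\nu=\sum_n2^{-n}(\nu_n-\lambda_n\chi_p)\;.
$$
Each term is positive, $\nu$ has mass at most one and vanishes on finite sets,
and $\inf_{T\in p}\nu(T)=0$. It suffices to find $S\in p$ with $\nu(S)=0$.

Choose $U_m\in p$ with $\nu(U_m)\leq m^{-m}$, and let $(V_\alpha)$ be the
uncountable family given by the definition of an OK-point. Suppose that no
$V_\alpha$ is null. Then there is a $\gamma>0$ such that
$\nu(V_\alpha)\geq\gamma$ for infinitely many $\alpha$. Take $M$ of these
indices, and let $f$ be the average of the characteristic functions of the
corresponding sets. In the expansion of $f^m$, the proportion of terms with a
repeated index is at most $m^2/M$. By H\"older's inequality,
$$
\gamma^m\leq\Big(\int f\,d\nu\Big)^m\leq\int f^m\,d\nu\leq m^{-m}+m^2/M\;.
$$
This is impossible if $m>1/\gamma$ and $M$ is large.
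\end{proof}

We now combine these lemmas to show that $\omega_p$ can be approached along
another ultrafilter only in a trivial way.

\begin{lemma}\label{rigid}
Let $p$ be an OK-point and $q$ a free ultrafilter with $p\not\preceq q$. If
$\psi_1,\psi_2,\ldots$ are states of $A$ and $\lim_{n\to q}\psi_n=\omega_p$ in
the weak* topology, then
$$
\lim_{n\to q}\|\psi_n-\omega_p\|=0\;.
$$
\end{lemma}

\begin{proof}
Let $s=e(\{\omega_p\})$. Then $ys=0$ for $y\in L_{\omega_p}$. Since $\omega_p$
is pure by Lemma~\ref{pure}, it follows that $sxs=\omega_p(x)s$ for all
$x\in A$. Hence every state $\psi$ satisfies
$$
\|\psi-\omega_p\|\leq2\psi(1-s)^{1/2}+\psi(1-s)\;,
$$
and it is enough to prove that $\lim_{n\to q}\psi_n(s)=1$.

Define measures on $\N$ by $m_n(T)=\sum_{k\in T}\psi_n(a_k)$, and put
$\theta_n=m_n(\N)\leq1$. If $T\notin p$, then by Lemma~\ref{sets}
$$
\lim_{n\to q}m_n(T)\leq\lim_{n\to q}\psi_n(g_T)=\omega_p(g_T)=0\;.
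$$
Therefore $\lim_{n\to q}m_n(T)=\lim_{n\to q}\theta_n$ for every $T\in p$. As
$p\not\preceq q$, we conclude that
\begin{equation}\label{theta}
\lim_{n\to q}\theta_n=0\;.
\end{equation}

By Lemma~\ref{sets}, $\mu_n(T)=\psi_n(e_T)$ is a finitely additive measure, and
$\mu_n(\{k\})\leq\psi_n(a_k)$ by (\ref{closed}). So Lemma~\ref{measure} gives an
$S\in p$ such that
\begin{equation}\label{small}
\psi_n(e_T)\leq\theta_n\qquad\mbox{for all $n$ and all $T\subset S$ with
$T\notin p$}\;.
\end{equation}

Fix $0<\delta<1$. Let $\eta_n$ be the cyclic vector of $\psi_n$, and let
$A^{\ast\ast}$ act normally on the corresponding Hilbert space. For each $n$ we
choose three positive contractions $h_n,h_n',r_n\in A$. First take
$h_n\in H(\{\omega_p\})$ with
$$
\|(h_n-s)\eta_n\|\leq\delta\;.
$$
Since $\omega_p(h_n)=1$, the set
$$
T_n=\{k\in S\mid\omega_k(1-h_n)\geq2^{-n}\delta^2\}
$$
does not belong to $p$. Next put $h_n'=g_{T_n}^{1/2}hg_{T_n}^{1/2}$, where
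$h\in H_{T_n}$. Then $\omega_k(h_n')$ is $1$ for $k\in T_n$ and $0$ otherwise.
As $h$ decreases to $e_{T_n}$, so does $h_n'$. By (\ref{small}) we may thus
choose $h$ such that
$$
\|h_n'\eta_n\|\leq\theta_n^{1/2}+\delta\;.
$$
Finally let $r_n=a_1+\cdots+a_n$, so that $\|r_n\eta_n\|\leq\theta_n^{1/2}$. Put
$$
y_n=(1-h_n)(1-h_n')(1-r_n)\;.
$$

We check the hypotheses of Lemma~\ref{separate}. Clearly $y_nb_k=0$ for
$k\leq n$. Let $k\in S$, and let $\xi_k$ be the cyclic vector of $\omega_k$. If
$k\leq n$ or $k\in T_n$, then $y_n\xi_k=0$. Otherwise
$y_n\xi_k=(1-h_n)\xi_k$, and
$\|y_n\xi_k\|^2\leq\omega_k(1-h_n)<2^{-n}\delta^2$. Hence
$\sum_n\omega_k(y_n^\ast y_n)<\delta^2$. As $S\in p$, we obtain a positive
contraction $z\in A$ with
$$
\omega_p(z)\geq1-\delta\;,\qquad\|zy_n^\ast\|\leq\delta^{1/2}\quad(n\in\N)\;.
$$

Put $\zeta_n=(1-s)\eta_n$. Since $\omega_p(h_n')=\omega_p(r_n)=0$, we have
$h_n's=r_ns=0$, and so $h_n'\zeta_n=h_n'\eta_n$ and $r_n\zeta_n=r_n\eta_n$.
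Consequently
$$
\|y_n^\ast\eta_n-\zeta_n\|
\leq\|(1-h_n)\eta_n-\zeta_n\|+\|h_n'\zeta_n\|+\|r_n\zeta_n\|
\leq2\delta+2\theta_n^{1/2}\;.
$$
This gives
$$
\psi_n(z)\leq\|z\eta_n\|\leq\|s\eta_n\|+\|z\zeta_n\|
\leq\psi_n(s)^{1/2}+\delta^{1/2}+2\delta+2\theta_n^{1/2}\;.
$$
Taking the limit along $q$ and using (\ref{theta}), we find
$$
1-\delta\leq\omega_p(z)\leq\lim_{n\to q}\psi_n(s)^{1/2}+\delta^{1/2}+2\delta\;.
$$
As $\delta$ was arbitrary, $\lim_{n\to q}\psi_n(s)=1$.
\end{proof}

\begin{theorem}\label{main}
Let $D$ be an infinite-dimensional quotient of a unital, countably order
compact C*-algebra, and let $X$ be any space with $P(D)\subset X\subset S(D)$,
in the weak* topology. Then the homeomorphism group of $X$ has at least
$2^{\cc}$ orbits which meet $P(D)$. In particular, neither $P(D)$ nor $S(D)$ is
homogeneous.
\end{theorem}

\begin{proof}
All the states $\omega_p$ belong to $P(D)$, by Lemma~\ref{pure}. Let $p,q$ be
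OK-points, and suppose that a homeomorphism $\Phi$ of $X$ maps $\omega_q$ to
$\omega_p$. We claim that $p\preceq q$.

If not, apply Lemma~\ref{rigid} to $\psi_n=\Phi(\omega_n)$. There are then
$n_1<n_2<\cdots$ such that $\|\psi_{n_j}-\omega_p\|\to0$. By continuity of
$\Phi^{-1}$, the sequence $(\omega_{n_j})$ is weak* convergent. But for
$T=\{n_2,n_4,\ldots\}$ the numbers $\omega_{n_j}(g_T)$ are alternately $0$ and
$1$. This contradiction proves the claim.

It follows that each orbit contains $\omega_p$ for at most $\cc$ OK-points $p$.
Since there are $2^{\cc}$ OK-points, the states $\omega_p$ meet $2^{\cc}$
orbits.
\end{proof}

\section{Product spaces and tensor products}

An inhomogeneous space may have a homogeneous power, as the unit interval does.
Lemma~\ref{rigid} shows that this cannot happen for the spaces in
Theorem~\ref{main}. The reduction to countably many coordinates in the
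following proof is taken from \cite{Kun90}.

\begin{proposition}
Let $(X_i)_{i\in I}$ be a family of Hausdorff spaces. Suppose that each $X_i$
either is a space as in Theorem~\ref{main} or has a point with a countable
neighbourhood base, and that the first case occurs at least once. Then
$\prod_{i\in I}X_i$ is not homogeneous.
\end{proposition}

\begin{proof}
For $X_i$ of the first kind, choose states $\omega_r^i$, $r\in\beta\N$, as in
Section~2. For the other $i$, let all $\omega_r^i$ be equal to one point with a
countable neighbourhood base. Put $x_r=(\omega_r^i)_{i\in I}$. Choose a free
ultrafilter $q$ and an OK-point $p\not\preceq q$, and suppose that a
homeomorphism $\Phi$ of the product maps $x_q$ to $x_p$.

Fix an index $i_0$ of the first kind, with its elements $a_k$ and $g_T$, and let
$U_k$ be the open set of points whose $i_0$-th coordinate $\psi$ satisfies
$\psi(a_k)>2/3$. For each $T\subset\N$, the sets $\bigcup_{k\in T}U_k$ and
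$\bigcup_{k\notin T}U_k$ have disjoint closures, because $\psi(g_T)>2/3$ on the
first and $\psi(g_T)<1/3$ on the second. Choose basic open sets $V_k$ with
$$
\Phi(x_k)\in V_k\subset\Phi(U_k)\;.
$$
Together they depend only on a countable set $J$ of coordinates.

We have $\lim_{n\to q}\Phi(x_n)=x_p$. In each coordinate of the first kind the
convergence is in norm, by Lemma~\ref{rigid}. In each other coordinate the
limit has a countable neighbourhood base. Hence there are $n_1<n_2<\cdots$ such
that $\Phi(x_{n_j})$ converges to $x_p$ in every coordinate in $J$. Replace the
coordinates of $\Phi(x_{n_j})$ outside $J$ by those of $x_p$. The resulting
points lie in $V_{n_j}$ and converge to $x_p$. So $x_q$ belongs to the closures
of both $\bigcup_jU_{n_{2j}}$ and $\bigcup_jU_{n_{2j+1}}$, a contradiction.
\end{proof}

Tensoring with a separable algebra does not restore homogeneity either.

\begin{proposition}
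Let $D$ be as in Theorem~\ref{main}, let $B$ be a nonzero separable unital
C*-algebra, and let $D\otimes B$ be the completion of the algebraic tensor
product in any C*-norm. Then the homeomorphism group of $P(D\otimes B)$ has at
least $2^{\cc}$ orbits.
\end{proposition}

\begin{proof}
Fix $\varphi\in P(B)$. The product states $\omega_r\otimes\varphi$ are pure by
Lemma~\ref{pure}, and they depend continuously on $r\in\beta\N$. Let $p,q$ be
OK-points with $p\not\preceq q$. As in the proof of Theorem~\ref{main}, it
suffices to show that no homeomorphism $\Phi$ maps $\omega_q\otimes\varphi$ to
$\omega_p\otimes\varphi$.

Suppose that $\Phi$ does, and put $\psi_n=\Phi(\omega_n\otimes\varphi)$. By
Lemma~\ref{rigid} and the metrizability of $S(B)$, there are $n_1<n_2<\cdots$
such that
$$
\psi_{n_j}|_D\to\omega_p\;,\qquad\psi_{n_j}|_B\to\varphi\;.
$$
A state of $D\otimes B$ whose restriction to one factor is pure is a product
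state, \cite[Lemma~IV.4.11]{Tak79}. Thus $\omega_p\otimes\varphi$ is the only
cluster point of $(\psi_{n_j})$ in the compact space $S(D\otimes B)$, and the
sequence converges to it. Applying $\Phi^{-1}$ and restricting to $D$, we see
that $(\omega_{n_j})$ converges. This contradicts Lemma~\ref{sets}, as before.
\end{proof}

\end{document}
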